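\documentclass[aps,prx,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\normZ}[1]{\lVert #1\rVert_{\Z}}
\newcommand{\pf}{\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\clip}{clip}

\begin{document}

\title{Irrationality Measure Fixes the Charge-Fluctuation Exponent\\
of the Critical and Supercritical Aubry--Andr\'e Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infrared exponent $\alpha$ of the charge in a quasiperiodic system was recently related to the irrationality exponent $\mu$ of its frequency, under two assumptions on the Fourier coefficients of the hull charge profile. We derive both from the Aubry--Andr\'e Hamiltonian, at and above its critical coupling. First, the $m$-th coefficient is at most $11/|m|$ for every coupling, frequency and filling. Second, at an exceptionally good approximant $p/q$, the rescaled resonant overtones approach the density matrix of free fermions. These fermions live on a chain above the critical coupling and on a square lattice at criticality. It follows that $\alpha+1=2/(\mu-1)$ for almost every filling and every frequency with unbounded partial quotients. For almost every filling, the charge is hyperuniform exactly when the convergent denominators obey $q_{n+1}=o(q_n^2)$, which also decides the marginal case $\mu=3$.
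\end{abstract}

\maketitle

\textit{Introduction--}
The ground-state charge of a quasiperiodic chain varies from site to site, but over long windows it usually fluctuates much less than in a random medium. Hyperuniformity quantifies this suppression~\cite{TS,Oguz}. For cut-and-project point sets, it is known to depend on Diophantine properties~\cite{BH}. For electrons, numerical studies at the golden ratio found bounded fluctuations in extended and gapped phases, and logarithmic ones in gapless localized and critical phases~\cite{SAO,XJS}.

Jeon and Sakai~\cite{JS} recently proved the relation $\alpha+1=2r/(\mu-1)$. Here $\alpha$ is the infrared exponent, $\mu$ is the irrationality exponent of the frequency, and $r$ is the decay exponent of the hull harmonics $c_m$. Their theorem assumes that $|c_m|\lesssim|m|^{-r}$ and that this size is attained along the strongest resonances. They verified these assumptions in the atomic limit and gave a genericity argument for profiles with finitely many singularities. At finite hopping neither assumption was derived from the Hamiltonian. At the critical point, where no localized levels are available, the value of $r$ had no derivation.

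In this Letter, we prove both assumptions with $r=1$ for the critical and supercritical Aubry--Andr\'e model~\cite{AA}. The upper bound has no exceptions. The lower bound comes from an asymptotic formula for the resonant amplitudes, and it requires only an explicit arithmetic condition on the filling.

\textit{Hyperuniformity framework--}
We consider
\begin{equation}
\begin{split}
H(\theta)=&-t\sum_j(f_j^\dagger f_{j+1}+{\rm H.c.})\\
&-\lambda\sum_j\cos(2\pi\beta j+\theta)f_j^\dagger f_j ,
\end{split}\label{eq:H}
\end{equation}
with $t,\lambda>0$ and irrational $\beta$. The critical point is $\lambda=2t$. Our phase differs from that of Ref.~\cite{JS} by $\pi$, which affects only the signs of the $c_m$. At zero temperature the charge on site $j$ is $F(\theta+2\pi\beta j)$, where
\begin{equation}
F(\theta)=\nu+\sum_{m\ne0}c_me^{im\theta}
\end{equation}
and $\nu$ is the filling. Let $\normZ{x}$ be the distance from $x$ to $\Z$. Following Refs.~\cite{Oguz,JS}, we define
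\begin{gather}
Z(K)=\sum_{m\ne0:\,\normZ{m\beta}<K}|c_m|^2,\\
\alpha+1=\liminf_{K\to0^+}\frac{\log Z(K)}{\log K}.
\end{gather}
The charge is hyperuniform if $Z(K)/K\to0$. Classes I, II and III correspond to $\alpha>1$, $\alpha=1$ and $0<\alpha<1$. In terms of the convergent denominators $q_n$ of $\beta$, one has $\mu-1=\limsup_n\log q_{n+1}/\log q_n$.

\textit{Universal bound on hull harmonics--}
By Aubry duality, $c_m$ is the phase average of a density-matrix element $P(0,m)$ of a dual chain. We prove that the Fermi projector of every chain with uniform nearest-neighbor hopping obeys
\begin{equation}
\sum_{j=1}^m|P(j-m,j)|\le11,\label{eq:univ}
\end{equation}
whatever its potential and Fermi energy. Thus
\begin{equation}
|c_m|\le11/|m|.\label{eq:tail}
\end{equation}
Equation~\eqref{eq:tail} also holds for a cosine potential with arbitrary translation-invariant hopping in any dimension.

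Unlike the familiar exponential bounds on density matrices~\cite{BBR}, Eq.~\eqref{eq:univ} needs neither a gap nor a temperature. Its origin is that every interval has an energy scale of its own. Below this scale the interval has only two degrees of freedom, the two solutions of the Schr\"odinger equation. Above it, the interval is opaque. Dividing a segment of length $m$ into two parts with equal scales leaves only a bounded number of modes that can correlate sites a distance $m$ apart.

\textit{Resonant amplitudes--}
For $0\le s\le1$, let
\begin{align}
g_b^{(1)}(s)&=\frac{\sin\pi bs}{\pi b},\\
g_b^{(2)}(s)&=\iint_{\cos k_1+\cos k_2>e(s)}\cos(bk_1)\,\frac{dk_1dk_2}{(2\pi)^2},
\end{align}
where $e(s)$ is chosen so that the domain covers a fraction $s$ of the Brillouin zone. These are the density matrices at distance $b$ of free fermions on a chain and on a square lattice. We extend both to odd functions of $s$ with period two.

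Let $q\to\infty$ through convergent denominators with $q\normZ{q\beta}\to0$. For each fixed integer $b\ge5$ we prove, uniformly in the filling,
\begin{equation}
q\,c_{bq}=o(1)+
\begin{cases}
g_b^{(1)}(q\nu),&\lambda>2t,\\[1mm]
g_b^{(2)}(q\nu),&\lambda=2t.
\end{cases}\label{eq:amp}
\end{equation}
The atomic-limit amplitude therefore survives unchanged for all $\lambda>2t$, and it jumps to a different function at criticality.

For rational $\beta=p/q$, the critical formula follows from Chambers' relation~\cite{Chambers}. It also agrees with the semiclassical picture of nearly rational flux~\cite{Wilkinson}. However, the mismatch $\beta-p/q$ is only polynomially small when $\mu$ is finite, and it need not be small compared with the bandwidths. We avoid any comparison with the rational model. We use instead that determinants over $O(q)$ sites are trigonometric polynomials of degree $O(q)$ in the phase, so at most phases they barely change over one resonant period. Self-duality then fixes the shape of the effective Fermi surface. Li and You~\cite{LY} recently used large partial quotients in a different way to obtain the critical diffusion exponent.

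\textit{Arithmetic control of the scaling exponent--}
Equation~\eqref{eq:tail} gives $\alpha+1\ge2/(\mu-1)$ for all parameters. Suppose now that $\lambda\ge2t$ and that $\beta$ has unbounded partial quotients. This includes every $\beta$ with $\mu>2$, and almost every $\beta$ with $\mu=2$. Choose a subsequence of convergents along which
\begin{equation}
\frac{q_{n+1}}{q_n}\to\infty,\qquad\frac{\log q_{n+1}}{\log q_n}\to\mu-1.\label{eq:seq}
\end{equation}
If $\normZ{q_n\nu}\not\to0$ along it, then Eq.~\eqref{eq:amp} supplies the matching amplitude, and
\begin{equation}
\alpha+1=\frac{2}{\mu(\beta)-1}.\label{eq:main}
\end{equation}
The condition holds for almost every $\nu$. For the recursively constructed frequencies of Ref.~\cite{JS}, it holds at every rational $\nu\in(0,1)$, including half filling. Some condition is necessary, since stable gaps give $\alpha=\infty$~\cite{JS}.

Our bounds on $Z(K)$ match up to constants, so they also decide the case $\alpha=0$, which the exponent alone leaves open. For $\lambda\ge2t$, any irrational $\beta$ and almost every filling,
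\begin{equation}
\text{hyperuniformity}\iff q_{n+1}/q_n^2\to0.\label{eq:crit}
\end{equation}
The precise statements and all proofs are in the Supplemental Material.

\textit{Discussion and conclusion--}
For $\lambda<2t$ and $\mu<\infty$, the dual chain has exponentially decaying phase-averaged eigenfunction correlations~\cite{JK}. This known result makes $c_m$ decay exponentially and gives $\alpha=\infty$. Hence, under the conditions of Eq.~\eqref{eq:main}, the exponent drops from infinity to its atomic-limit value exactly at $\lambda=2t$. For $2<\mu<3$, critical states produce class-III charge. For $\mu>3$, they destroy hyperuniformity.

Three limitations remain. For bounded partial quotients, including the golden ratio, we prove $Z(K)=O(K^2)$ but no matching lower bound. We expect Eq.~\eqref{eq:amp} to hold for $b\le4$ as well, but our proof needs several full periods between the two sites. Finally, duality restricts us to cosine potentials, whereas the conditional theorem of Ref.~\cite{JS} applies to general hulls.

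\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bfseries Supplemental Material}\end{center}

Section~\ref{S:dual} expresses the hull harmonics through a dual chain, and Sec.~\ref{S:univ} proves the universal bound. Sections~\ref{S:near}--\ref{S:crit} prove the amplitude formula. Section~\ref{S:exp} deduces the scaling exponent. We use standard facts on Jacobi matrices (interlacing, Sturm oscillation, Weyl disks, and continuity of the integrated density of states) as presented in Ref.~\cite{Teschl}.

\section{Dual representation of the hull harmonics}\label{S:dual}

Let $H(\theta)$ act on $\ell^2(\Z^d)$. It consists of a hopping term with bounded real dispersion $\varepsilon(\bm k)$ and the potential $-\lambda\cos(2\pi\bm\beta\cdot\bm j+\theta)$. Following Refs.~\cite{AA,GJLS}, regard it as one operator on functions of $(\theta,\bm j)$ and apply the unitary transformation
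\begin{equation}
\Psi(\theta,\bm j)=\sum_{l\in\Z}\int\frac{d^d\bm\phi}{(2\pi)^d}\,\widetilde\Psi(\bm\phi,l)\,e^{il\theta}e^{i(\bm\phi+2\pi\bm\beta l)\cdot\bm j}.
\end{equation}
The cosine shifts $l$ by $\pm1$, and the hopping multiplies by $\varepsilon(\bm\phi+2\pi\bm\beta l)$. In units of $\lambda/2$, with energies measured from $E_F$, each $\bm\phi$ thus labels a chain
\begin{equation}
(\cH\psi)(j)=-\psi(j+1)-\psi(j-1)+v_j\psi(j),\qquad v_j=\tfrac2\lambda\,[\varepsilon(\bm\phi+2\pi\bm\beta j)-E_F].
\end{equation}
The function $e^{im\theta}\delta_{\bm j,\bm0}$ is mapped to $\delta_{l,m}$. With $P=\mathbf 1_{(-\infty,0]}(\cH)$ and $\E$ the average over $\bm\phi$, we obtain
\begin{equation}
c_m=\E\,P(j,j+m)\quad(m\ne0),\qquad\nu=\E\,P(j,j),\label{S:eq:dual}
\end{equation}
for every $j$. Below, $P$ always refers to the dual chain.

\section{Universal bound on the density matrix}\label{S:univ}

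\textbf{Theorem S1.} For every bounded real potential $v$ and every $m\ge1$, one has $\sum_{j=1}^m|P(j-m,j)|\le11$. Consequently, $|c_m|\le11/|m|$ for every model of Sec.~\ref{S:dual}.

\subsection{The energy scale of an interval}

Intervals are sets of integers. We write $\chi_I$ for the projector on $I$, $\|\psi\|_I=\|\chi_I\psi\|$, and $\cH_I$ for the Dirichlet restriction. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The estimates of this subsection also hold when $\cH$ is restricted to a half-line or a finite interval.

Let $z=iy$ with $y>0$, and $G=(\cH-z)^{-1}$. Let $W_z(i,\cdot)$ solve $\cH\psi=z\psi$ with $W_z(i,i)=0$ and $W_z(i,i+1)=1$. This kernel is antisymmetric and equals $\det(\cH_{(i,j)}-z)$ for $i<j$. Hence $|W_z|\ge|W|$, where $W:=W_0$. Define
\begin{equation}
D(I):=\Big[\sum_{i<j\in I}W(i,j)^2\Big]^{1/2}.
\end{equation}
This is the quantity behind the length scales of Refs.~\cite{JL,KKL}. Two solutions with Wronskian $\cW$ satisfy $\psi(i)\phi(j)-\psi(j)\phi(i)=\cW\,W_z(i,j)$. Lagrange's identity therefore gives
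\begin{equation}
\|\psi\|_I\,\min_c\|\phi-c\psi\|_I\ge|\cW|\,D(I),\label{S:eq:lag}
\end{equation}
with equality at $z=0$. In particular, $D(I)^2$ is the Gram determinant on $I$ of two zero-energy solutions with unit Wronskian.

By variation of constants, any sequence satisfies
\begin{equation}
\psi=\psi^0+V\cH\psi\quad\text{on }I.\label{S:eq:volt}
\end{equation}
Here $\psi^0$ is the zero-energy solution that agrees with $\psi$ on the first two sites of $I$, and $V(j,i)=-W(i,j)$ for $\min I<i<j\le\max I$. Thus $\Tr V=0$ and $\|V\|_2\le D(I)$. Let $\Pi_I$ be the orthogonal projector, of rank at most two, on the zero-energy solutions restricted to $I$. With $Q=(\chi_I-\Pi_I)V$, Eq.~\eqref{S:eq:volt} becomes
\begin{equation}
\chi_I=\Pi_I+Q\cH,\qquad Q=Q\chi_I,\qquad\|Q\|_2\le D(I).\label{S:eq:Q}
\end{equation}

\textbf{Lemma S1} (below the scale)\textbf{.} Let $D=D(I)$.

(a) If $|f(E)|\le y^2/(E^2+y^2)$, then $\|\chi_If(\cH)\|_1\le2+yD+y^2D^2$.

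(b) $y\,|\Tr\chi_IG|\le2(1+yD)^2$.

(c) For $I_0\subset I$, $y\|\chi_{I_0}G\|_2\le\sqrt2\,\|\chi_{I_0}\Pi_I\|+yD$. If $I=I_1\cup I_2$ and $I_0=I_1\cap I_2$, then
\begin{equation}
\|\chi_{I_0}\Pi_I\|^2\le2\,[D(I_1)+D(I_2)]/D.\label{S:eq:max}
\end{equation}

\pf Using Eq.~\eqref{S:eq:Q} twice gives $\chi_If=\Pi_If+Q\Pi_I\cH f+Q^2\cH^2f$, which proves (a). Using it once gives $\chi_IG=\Pi_IG+Q(1+zG)$. Since $\|1+zG\|\le1$, the first part of (c) follows. Part (b) follows from $|\Tr Q|=|\Tr\Pi_IV|\le\sqrt2D$ and $|\Tr QG|\le D\|\chi_IG\|_2$.

For Eq.~\eqref{S:eq:max}, take zero-energy solutions $\psi,\phi$ with unit Wronskian. Let $c_i$ minimize $d_i=\|\phi-c_i\psi\|_{I_i}$ for $i=1,2$. Then $d_i\le D(I_i)/\|\psi\|_{I_0}$ by Eq.~\eqref{S:eq:lag}, and $|c_1-c_2|\,\|\psi\|_{I_0}\le d_1+d_2$. Hence $\|\phi-c_1\psi\|_I\le2(d_1+d_2)\|\psi\|_I/\|\psi\|_{I_0}$. Inserting this into $D\le\|\psi\|_I\|\phi-c_1\psi\|_I$ proves the claim.\epf

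Let $u_\mp$ be the solutions at $z$ that are square summable, or obey the boundary condition, on the left and on the right. Then $G(i,j)\propto u_-(i)u_+(j)$ for $i\le j$, and Green's identity reads
\begin{equation}
\im\overline{u_-(a)}u_-(a+1)=-y\|u_-\|_{\le a}^2,\qquad\im\overline{u_+(a)}u_+(a+1)=y\|u_+\|_{>a}^2.\label{S:eq:green}
\end{equation}
Deleting a site $a$ changes $G$ to $G'=G-G|a\rangle\langle a|G/G(a,a)$. Since $y\|G|a\rangle\|^2=\im G(a,a)$, this change has trace norm at most $1/y$.

\textbf{Lemma S2} (above the scale)\textbf{.} For any interval $J$, one has $\|u_-\|_J^2\ge2yD(J)\|u_-\|_{<J}^2$. Moreover, if the deleted site lies to the right of $J$,
\begin{equation}
\|\chi_{<J}G\chi_{>J}\|_1\le\frac1{y\sqrt{2yD(J)}},\qquad\|\chi_{<J}(G-G')\chi_{<J}\|_1\le\frac1{2y^2D(J)}.\label{S:eq:opaque}
\end{equation}
The mirror statements also hold.

\pf Let $J$ start at $a+1$, and normalize $u_-(a)=1$. Put $\zeta=u_-(a+1)$, so that $\im\zeta=-y\|u_-\|_{<J}^2$. For $j\in J$,
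\[
u_-(j)=W_z(a,j)\,[\zeta-W_z(a+1,j)/W_z(a,j)].
\]
The ratio of determinants is zero or a diagonal Green function, so its imaginary part is nonnegative. Replacing $\zeta$ by $\bar\zeta$ therefore gives a solution $\tilde u$ with $|\tilde u|\le|u_-|$ on $J$. Its Wronskian with $u_-$ has modulus $2|\im\zeta|$, and Eq.~\eqref{S:eq:lag} proves the first claim.

The block $\chi_{\le\max J}G\chi_{>J}$ has rank one and norm at most $1/y$. Restricting its left factor $u_-$ to the sites left of $J$ gains a factor $(2yD(J))^{-1/2}$. In $G-G'$ the same factor is gained twice.\epf

\subsection{Proof of Theorem S1}

For any $y_1>0$, we split the Fermi projector as
\begin{equation}
P=\frac12+f_{y_1}(\cH)-\frac1\pi\Big[y_1\re G(iy_1)+\int_{y_1}^\infty\re G(iy)\,dy\Big],\qquad|f_y(E)|\le\frac{y^2}{E^2+y^2}.\label{S:eq:split}
\end{equation}
The integral equals $\arctan(\cH/y_1)$. To check the bound on $f_y$, put $\vartheta=\arctan(y/|E|)$. Then $\pi|f_y|=\vartheta-\sin\vartheta\cos\vartheta\le2\vartheta\sin^2\vartheta$.

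Suppose that $I$ lies to the left of $J$, with $D(J)>0$ and $D(I)\le D(J)$. Taking $y_1=1/D(J)$ and using Lemmas S1(a) and S2 gives
\begin{equation}
\|\chi_IP\chi_{>J}\|_1\le4+\frac3{\pi\sqrt2}<5.\label{S:eq:rect}
\end{equation}
The sum of the moduli along any diagonal of a matrix is at most its trace norm.

Off-diagonal elements of a projector are at most $1/2$, so we may assume $m\ge2$. Put $I_a=[a-m,0]$ and $J_a=[1,a]$. Let $a\le m$ be the first positive index with $D(J_a)\ge D(I_a)$. It exists because $D(I_m)=0$, and $a\ge2$. The terms $|P(j-m,j)|$ with $j>a$ are covered by Eq.~\eqref{S:eq:rect} for $I_a$ and $J_a$. Since $D(J_{a-1})<D(I_{a-1})$, those with $j\le a-2$ are covered by its mirror image. The two remaining terms sum to at most one. This gives the bound $11$, and Eq.~\eqref{S:eq:dual} gives the bound on $c_m$.\epf

The same splitting, with the second bound in Eq.~\eqref{S:eq:opaque}, gives a locality estimate. Let $P^{\rm cut}$ be the projector after deleting a site that is separated from $I$ by $J$. Then
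\begin{equation}
|\Tr\chi_I(P-P^{\rm cut})|\le C\qquad\text{if }0<D(I)\le2D(J).\label{S:eq:local}
\end{equation}
Here and below, $C$ and $O(\cdot)$ involve only absolute constants unless stated otherwise.

\section{Near-periodicity at an exceptional resonance}\label{S:near}

\textbf{Theorem S2.} Let $\lambda\ge2t$ in Eq.~\eqref{eq:H}. Let $p/q$ run through reduced fractions with $q\to\infty$ and $q|q\beta-p|\to0$. Then Eq.~\eqref{eq:amp} holds for every fixed integer $b\ge5$, uniformly in $\nu\in[0,1]$.

\medskip
The dual potential is now $-2\kappa\cos(\theta+\gamma j)$ plus a constant, where $\kappa=2t/\lambda\le1$ and $\gamma=2\pi\beta$. We regard $\theta$ as a uniform random variable. Translation by $q$ sites shifts it by $h=q\gamma-2\pi p$, and $qh\to0$.

It suffices to take an arbitrary sequence of fillings and prove Eq.~\eqref{eq:amp} along a subsequence. Let $n_q$ be the even integer with $0\le q\nu-n_q<2$, and assume $q\nu-n_q\to s$. Since the integrated density of states is continuous, we may place $E_F$ in the spectrum without changing $c_m$. All auxiliary integers are fixed as $q\to\infty$. For random quantities, $o(1)$ means convergence to zero in probability, and ``w.h.p.'' means with probability tending to one.

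\subsection{Slow variation of trigonometric polynomials}

\textbf{Lemma S3.} Fix $B,X,\eta>0$. There is an $M$ such that, for all large $q$, every nonzero trigonometric polynomial $f$ of degree at most $Bq$ with values in a finite-dimensional Hilbert space satisfies
\begin{equation}
\sup_{x\in\mathbb C,\,|x|\le X}\|f(\theta+x/q)\|\le M\|f(\theta)\|
\end{equation}
with probability at least $1-\eta$.

\pf For scalar $f$, let $\zeta_j$ be its at most $2Bq$ roots in the variable $e^{i\theta}$, and put $a_j=e^{i\theta}/(e^{i\theta}-\zeta_j)$. A shift of $\theta$ by $\tau$ multiplies the $j$-th linear factor by $1+(e^{i\tau}-1)a_j$. Since $|1+u|\le\exp(\re u+|u|^2/2)$, for $|\tau|\le1$ we have
\[
\log\Big|\frac{f(\theta+\tau)}{f(\theta)}\Big|\le Bq|\tau|+C|\tau|\Big|\sum_ja_j\Big|+C|\tau|^2\sum_j|a_j|^2 .
\]
The sum of $1-2a_j$ over $|\zeta_j|\ge1$ is the boundary value of a function with positive real part in the unit disk, equal to at most $2Bq$ at the origin. The sum of $2a_j-1$ over the other roots has the same property outside the disk. By Kolmogorov's weak-type inequality~\cite{Katz}, $|\sum a_j|>Rq$ has probability at most $CB/R$.

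Next, discard the phases within $\delta/q$ of a root, which have probability $O(B\delta)$. The integral of $\sum|a_j|^2$ over the remaining phases is $O(Bq^2/\delta)$. Markov's inequality completes the scalar case.

For vector-valued $f$, let $g$ be a standard complex Gaussian vector. For fixed $\theta$ and $x$, the inequalities $|\langle g,f(\theta+x/q)\rangle|\ge\frac12\|f(\theta+x/q)\|$ and $|\langle g,f(\theta)\rangle|\le2\|f(\theta)\|$ hold together with probability at least $3/4$. The claim follows from the scalar case for $\langle g,f\rangle$ and Fubini's theorem.\epf

By Cauchy's estimate, for each fixed $l$,
\begin{equation}
\sup_{|\tau|\le l|h|}\|f(\theta+\tau)-f(\theta)\|=o(\|f(\theta)\|).\label{S:eq:slow}
\end{equation}
This applies to any array of the $W_z(i,j)$ with $|i|,|j|=O(q)$, provided that $z$ does not depend on $\theta$.

Divide the chain into cells $\cC_l=(lq,(l+1)q]$, and put $D_n=D((0,nq])$. By Eq.~\eqref{S:eq:slow}, any $n$ consecutive cells at a fixed position have $D=D_n(1+o(1))$. Positive matrices satisfy $\det(\Gamma_1+\Gamma_2+\Gamma_3)\det\Gamma_2\le\det(\Gamma_1+\Gamma_2)\det(\Gamma_2+\Gamma_3)$. Applying this to Gram matrices, and using the definition of $D$ for the second inequality, gives
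\begin{equation}
D_{n+1}D_{n-1}\le(1+o(1))D_n^2,\qquad D_n^2\ge(\lfloor n/3\rfloor-o(1))D_3^2.\label{S:eq:conc}
\end{equation}

\subsection{Number of states per cell}

Define the effective discriminant $\Delta(\theta)=W(0,2q)/W(0,q)$. Every zero-energy solution obeys the exact relation
\begin{equation}
\psi((l+1)q)+\frac{W(lq,(l+1)q)}{W((l-1)q,lq)}\,\psi((l-1)q)=\Delta(\theta+(l-1)h)\,\psi(lq).\label{S:eq:rec}
\end{equation}
By Eq.~\eqref{S:eq:slow}, the two coefficients are $1+o(1)$ and $\Delta(\theta)(1+o(1))$.

Let $N_I$ count the nonpositive eigenvalues of $\cH_I$, and write $N_0=N_{(0,q)}$. Let $\clip(a)$ be the point of $[-1,1]$ closest to $a$. We define $\xi(\theta)$ by
\begin{equation}
\xi\in[N_0,N_0+1],\qquad\cos\pi\xi=\clip(\Delta/2).\label{S:eq:xi}
\end{equation}

\textbf{Lemma S4.} (a) For fixed $k$, w.h.p. $N_{(0,kq)}=k\xi+O(1)$.

(b) Along a subsequence, $\E|\xi(\theta)-n_q-\bar\xi(q\theta)|\to0$ for a $2\pi$-periodic function $\bar\xi$. This function has mean $s$ and variation at most two per period.

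(c) If $\kappa<1$, then $\bar\xi\equiv s$.

\pf (a) W.h.p., $W(0,q)$ has no zero between $\theta$ and $\theta+kh$, so $N_{(lq,(l+1)q)}=N_0$ for $l\le k$. By interlacing, $N_{(0,(l+1)q)}-N_{(0,lq)}$ is then $N_0$ or $N_0+1$. It takes the odd value exactly when $W(0,lq)$ and $W(0,(l+1)q)$ differ in sign. By Sturm's theorem for Eq.~\eqref{S:eq:rec}, this happens $(k/\pi)\arccos\clip(\Delta/2)+O(1)$ times. Equation~\eqref{S:eq:xi} gives the claim for either parity of $N_0$.

(b) As a function of $\theta$, $N_I$ jumps by at most one at each zero of a polynomial of degree $|I|$. Its variation is therefore at most $2|I|$, and
\begin{equation}
\E|N_I(\theta+\tau)-N_I(\theta)|\le|I||\tau|/\pi.\label{S:eq:bv}
\end{equation}
Interlacing gives $\E N_I=|I|\nu+O(1)$, as well as $|N_{(0,kq)}-k\xi|\le k+\sum_{l<k}|N_0(\theta+lh)-N_0(\theta)|$. Together with (a), these show that $\E|N_{(0,kq)}/k-\xi|\le C/k+o(1)$.

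Every multiple of $2\pi/q$ lies within $|h|$ of $a\gamma$ modulo $2\pi$, for some $0\le a<q$. Moreover,
\[
N_{(0,kq)}(\theta+a\gamma)-N_{(0,kq)}(\theta)=N_{(0,a]}(\theta+kh)-N_{(0,a]}(\theta)+O(1).
\]
By Eq.~\eqref{S:eq:bv}, $N_{(0,kq)}/k$ is thus within $C/k+o(1)$ in $L^1$ of its average over shifts by multiples of $2\pi/q$. This average is a periodic function of $q\theta$ with variation at most two per period. Helly's theorem, with $k\to\infty$ slowly, proves (b).

(c) For $\kappa<1$ and energies in the spectrum, the Lyapunov exponent vanishes throughout $|\im\theta|\le\log(1/\kappa)$~\cite{BJ,Avila}. By uniform upper semicontinuity~\cite{Furman} and compactness, the transfer matrix over $kq$ sites has norm at most $e^{o(q)}$ in this strip, uniformly over the spectrum. Its determinant is one, so one of its entries has modulus at least $1/2$ at $\theta=0$. By Jensen's formula, this entry has $o(q)$ real zeros. Up to sign, it is the determinant of $\cH_I$ for an interval with $N_I=N_{(0,kq)}+O(1)$. Repeating (b) with this $N_I$ shows that $\bar\xi$ has zero variation.\epf

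\section{Resonant elements of the density matrix}\label{S:res}

\textbf{Proposition S1.} For fixed $b\ge5$, one has $q\,c_{bq}=\E\sin(\pi b\xi)/(\pi b)+o(1)$.

\medskip
With Lemma S4(b,c), this proves Theorem S2 for $\lambda>2t$. To prove the proposition, put
\begin{equation}
S_k=\frac1k\sum_{j=1}^{kq}P(j,j+bq).
\end{equation}
Then $\E S_k=qc_{bq}$, and $|S_k|\le11$ by Theorem S1. It therefore suffices to show the following for each $\eta>0$. For some $k$ and all large $q$, $S_k$ is within $\eta$ of $\sin(\pi b\xi)/(\pi b)$ outside a set of probability $O(\eta)$. We fix a large number $A$ and distinguish two events.

\subsection{Locally gapped phases: $D_4>AD_3$}

By Eq.~\eqref{S:eq:conc}, w.h.p. $D_3>AD_2/2$ on this event. Take $y_1=(D_3D_4)^{-1/2}$ in Eq.~\eqref{S:eq:split}. Lemma S1(c), applied to three cells with $I_0$ the middle one, gives $y_1\|\chi_{\cC_l}G\|_2\le CA^{-1/2}$. Hence
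\[
\sum_{j\in\cC_l}|f_{y_1}(\cH)(j,j+bq)|\le y_1^2\|\chi_{\cC_l}G\|_2\|\chi_{\cC_{l+b}}G\|_2\le C/A .
\]
At least four cells separate $\cC_l$ from $\cC_{l+b}$, and $y_1D_4>A^{1/2}$. By Eq.~\eqref{S:eq:opaque}, the other terms of Eq.~\eqref{S:eq:split} contribute $O(A^{-1/4})$. Thus $|S_k|\le CA^{-1/4}$.

It remains to show that $\xi$ is an integer here. Suppose that $|\Delta|\le2$. The vectors $\bm w_l=(W(j,lq))_{j\in\cC_0}$ satisfy Eq.~\eqref{S:eq:rec} as functions of $l$. Choose $l\in\{0,1\}$ with the larger norm, so that $\|\bm w_{l\pm1}\|\le(3+o(1))\|\bm w_l\|$. By Eq.~\eqref{S:eq:slow}, the solution $W(\cdot,lq)$ has norm $(1+o(1))\|\bm w_{l\mp1}\|$ on $\cC_{\pm1}$. At least $1/20$ of its weight on $\cC_{-1}\cup\cC_0\cup\cC_1$ therefore lies in $\cC_0$. Equation~\eqref{S:eq:max} then gives $D_3\le81D_2$, which is impossible for $A\ge200$. So w.h.p. $|\Delta|>2$ and $\sin\pi b\xi=0$.

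\subsection{Phases with a finite band scale: $D_4\le AD_3$}

We may assume that this event has probability at least $\eta$. All statements below are made on it, and constants may depend on $b$. By Eq.~\eqref{S:eq:conc}, w.h.p. $D_n\le(2A)^nD_3$ for each fixed $n$.

\textit{Step 1: a phase-independent scale.} Let $\theta'$ be an independent phase. Write $\theta'-\theta=a\gamma+x/q$ modulo $2\pi$, with $0\le a<q$ and $|x|\le C$. Inclusion of intervals gives $D_3(\theta+a\gamma)\le D_4(\theta)$. By Lemma S3, $D_3(\theta')/D_4(\theta)$ is therefore bounded in probability. Let $1/y_*$ be a median of $D_3$ conditioned on our event. Comparing with the phases above and below this median, we find an $M=M(A,\eta)$ such that
\begin{equation}
M^{-1}\le y_*D_3\le M
\end{equation}
outside a set of probability $\eta$, which we discard. Now choose, in this order, a large integer $k_0$, a small $\epsilon$, and a large multiple $k$ of $k_0$. Put $y_1=\epsilon y_*$ and $y_2=y_*/\epsilon$. We take $\epsilon$ so small that $y_1D_{k_0}\le1/2$ and $y_1D_4\le1/(10A)$.

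\textit{Step 2: slow variation of the Weyl solution.} Fix $y/y_*\in[\epsilon,1/\epsilon]$. Put $u=u_+/u_+(0)$, viewed in $\ell^2(j\ge1)$, and $Y=u(q)$. For each $n\ge1$,
\begin{equation}
\frac1{u(n)}=W_z(0,n)\,\Xi_n,\qquad\Xi_n=\frac{W_z(0,n+1)}{W_z(0,n)}-\frac{u(n+1)}{u(n)}.\label{S:eq:Xi}
\end{equation}
By Eq.~\eqref{S:eq:green}, $\im\Xi_n\le-\im[u(n+1)/u(n)]<0$.

We compare $u$ with $u^L=W_z(\cdot,L)/W_z(0,L)$, where $L$ is a large fixed multiple of $q$. Both $u(1)$ and $u^L(1)$ lie in the Weyl disk, whose diameter is $[y\|W_z(0,\cdot)\|^2_{(0,L)}]^{-1}$. With $D=D((0,L))$, Eqs.~\eqref{S:eq:lag} and \eqref{S:eq:green} and Lemma S2 give
\[
\|u-u^L\|_{(0,L)}\le\frac{\|u\|}{yD},\qquad\|u\|_{\ge L}\le\frac{\|u\|}{\sqrt{2yD}},\qquad|u(1)-u^L(1)|\le\frac{\im u(1)}{(yD)^2}.
\]
Apply the last bound with the origin moved to $q$, and use Eq.~\eqref{S:eq:Xi}. This gives $|Y/u^L(q)-1|\le[yD((q,L))]^{-2}$.

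By Eq.~\eqref{S:eq:conc}, these errors are arbitrarily small for large $L/q$. Since $u^L$ and $u^L(q)$ are ratios of trigonometric polynomials, Eq.~\eqref{S:eq:slow} applies to them. Hence, uniformly for $|\tau|\le(k+b)|h|$,
\begin{equation}
\|u(\theta+\tau)-u(\theta)\|=o(\|u\|),\qquad Y(\theta+\tau)=Y(\theta)(1+o(1)).\label{S:eq:weyl}
\end{equation}
In particular, $|Y|^n=(1+o(1))\|u\|_{>nq}/\|u\|$ for $n\le b$.

Define $w(z)=k^{-1}\sum_{j=0}^{kq-1}\log[u(j+1)/u(j)]$, with each imaginary part in $(0,\pi)$. It is the average of a continuous branch of $\log Y$ over the phases $\theta+lh$, $0\le l<k$. Thus $e^w=Y(1+o(1))$.

\textit{Step 3: integration over energy.} Take the logarithm of Eq.~\eqref{S:eq:Xi} with $n=kq$; the branches agree as $y\to\infty$. The Schwarz--Pick inequality gives $|\Xi_n'/\Xi_n|\le1/y$, and deleting two sites changes $G$ by at most $2/y$ in trace norm. We obtain finite-volume forms of the Johnson--Moser identities~\cite{JM}:
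\begin{equation}
kw'=\sum_{j=1}^{kq}G(j,j)+O(1/y),\qquad k\im w=\Tr\Big[\frac\pi2-\arctan\frac{\cH_{(0,kq)}}y\Big]+O(1).\label{S:eq:JM}
\end{equation}
By Eq.~\eqref{S:eq:weyl}, $u(\cdot+bq)-Y^bu$ has norm $o(\|u\|_{>(l+b)q})$ on $\cC_l$. The rank-one block of $G$ between $\cC_l$ and the sites beyond $(l+b)q$ has norm at most $1/y$. Therefore
\[
\sum_{j\in\cC_l}G(j,j+bq)=Y^b\sum_{j\in\cC_l}G(j,j)+o(1/y).
\]
Lemma S1(b) and Eq.~\eqref{S:eq:JM} bound $y|w'|$ on all of $[y_1,y_2]$ by a constant independent of $q$. Summing over cells gives
\begin{equation}
\frac1k\sum_{j=1}^{kq}G(j,j+bq)=e^{bw}w'+O\Big(\frac1{ky}\Big)+o\Big(\frac1y\Big).\label{S:eq:X}
\end{equation}
After multiplication by $y$, both the left side and $e^{bw}w'$ are w.h.p. bounded on $[y_1,y_2]$. By dominated convergence, we may integrate Eq.~\eqref{S:eq:X} over this range, using $\re(e^{bw}w')=b^{-1}\partial_y\im e^{bw}$.

We now insert the result into Eq.~\eqref{S:eq:split}. Group the cells into blocks of $k_0$. Lemma S1(a,b) on each block shows that the term $f_{y_1}$ and the quantity $y_1w'(iy_1)$ are $O(1/k_0)$. Lemma S2 shows that the integral beyond $y_2$ and the endpoint value $e^{bw(iy_2)}$ are $O(\sqrt{\epsilon M})$. Hence
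\begin{equation}
S_k=\frac{\im e^{bw(iy_1)}}{\pi b}+O\Big(\frac1{k_0}+\sqrt{\epsilon M}+\frac{\log(1/\epsilon)}k\Big)+o(1).\label{S:eq:Sk}
\end{equation}
By Eq.~\eqref{S:eq:split}, $\pi/2-\arctan(\cH/y)=\pi[P-f_y(\cH)]+y\re G$. Apply this to $\cH_{(0,kq)}$, with the same block estimates. Equation~\eqref{S:eq:JM} and Lemma S4(a) then give
\begin{equation}
\im w(iy_1)=\pi\xi+O(1/k_0).\label{S:eq:phase}
\end{equation}

\textit{Step 4: the modulus of $Y$.} Take $y=y_1$ and rescale to $\|u\|=1$. By Eq.~\eqref{S:eq:volt}, $u$ differs from a zero-energy solution $\psi^0$ by at most $y_1D_n$ in norm on $(0,nq]$. By Eq.~\eqref{S:eq:green},
\[
\im\overline{\psi^0(i)}\psi^0(j)=W(i,j)\,\im\overline{u(1)}u(2),\qquad0\le\im\overline{u(1)}u(2)\le y_1.
\]
On $(0,2q]$ the matrix $W$ has rank two and trace norm $2D_2$. Thus $|\im\sum_{j=1}^q\overline{u(j)}u(j+q)|\le5y_1D_2$. By Eq.~\eqref{S:eq:weyl}, this says that
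\[
|\im Y|\,(1-|Y|^2)\le5y_1D_2+o(1).
\]
Comparing Gram determinants gives $\|\psi^0\|_{(0,4q]}\le2A\|\psi^0\|_{(q,4q]}$. Since $y_1D_4\le1/(10A)$, it follows that $\|u\|_{>q}\ge1/(4A)$, and hence $|Y|\ge1/(5A)$. Using $|\sin b\vartheta|\le b|\sin\vartheta|$, we obtain
\[
|\im e^{bw}-\sin(b\im w)|\le CA\epsilon M+o(1).
\]
With Eqs.~\eqref{S:eq:Sk} and \eqref{S:eq:phase} and our order of parameters, this proves Proposition S1.\epf

\section{The self-dual point}\label{S:crit}

Let $\kappa=1$. The dual chain now coincides with the original one, so $c_m$ is also the $m$-th Fourier coefficient of $P(0,0)$. This gives a second expression for the resonant amplitudes. Comparing the two will determine $\bar\xi$.

\subsection{Charge increments}

Primes now refer to the filling $\nu'=n_q/q\le\nu$. We pass to a subsequence along which Lemma S4(b) holds for both fillings.

\textbf{Lemma S5.} For each fixed $b\ne0$, one has $q(c_{bq}-c'_{bq})=\E[e^{-ibq\theta}(\xi-\xi')]+o(1)$.

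\pf Divide $\Omega=(0,kq]$ into blocks $\cB_1,\dots,\cB_n$ of $\ell$ cells each, with $n\ge4$. W.h.p., at each of the two energies, their values of $D$ agree within a factor of two. Write $\delta P=P-P'\ge0$ and $\delta\xi=\xi-\xi'$.

For an interior block, Eq.~\eqref{S:eq:local} gives $\Tr\chi_{\cB_l}\delta P(\cH)=\Tr\chi_{\cB_l}\delta P(\cH_\Omega)+O(1)$. For the first block, it gives
\[
\Tr\chi_{\cB_1}\delta P(\cH_\Omega)\le\Tr\delta P(\cH_{\cB_1\cup\cB_2})+O(1)=2\ell\,\delta\xi+O(1),
\]
by Lemma S4(a). The last block is treated in the same way. Since $\Tr\delta P(\cH_\Omega)=k\,\delta\xi+O(1)$, w.h.p.
\[
\sigma:=\frac1k\Tr\chi_\Omega\,\delta P(\cH)\ge\Big(1-\frac4n\Big)\delta\xi-\frac C\ell .
\]
We always have $\sigma\ge0$. By Lemma S4(b), $\delta\xi$ is uniformly integrable and $\E\sigma=q(\nu-\nu')=\E\,\delta\xi+o(1)$. Therefore $\E|\sigma-\delta\xi|\le C/n+C/\ell+o(1)$.

The $bq$-th Fourier coefficient of $\sigma$ is $(c_{bq}-c'_{bq})k^{-1}\sum_{j=1}^{kq}e^{ijbh}=q(c_{bq}-c'_{bq})(1+o(1))$. Letting $n,\ell\to\infty$ completes the proof.\epf

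\subsection{Form of the limiting discriminant}

\textbf{Lemma S6.} Up to a null set, $\bar\xi$ takes values in a single interval $[m,m+1]$ with $m\in\Z$. Either it is integer valued, or
\begin{equation}
\cos\pi\bar\xi(x)=\clip[e-\Lambda\cos(x-\phi)]\label{S:eq:form}
\end{equation}
for some real $e,\phi$ and $\Lambda\ge0$.

\pf If $\bar\xi$ is integer valued, its variation bound confines it to two adjacent integers. Assume that it is not. Write $\varphi_{k,q}(x)=W(0,kq)$, evaluated at the phase $\theta_q+x/q$. We choose the base points $\theta_q$ so that:
\begin{enumerate}
\item[(i)] for each $k$, the functions $\varphi_{k,q}(x)/\varphi_{k,q}(0)$ are bounded on compact subsets of $\mathbb C$, uniformly in $q$;
\item[(ii)] $\varphi_{3,q}$ has at most seven zeros in the strip $|\re x|<7/2$;
\item[(iii)] $\xi(\theta_q+x/q)-n_q-\bar\xi(q\theta_q+x)\to0$ locally in $L^1$.
\end{enumerate}
Such points exist. By Lemma S3, the countably many bounds in (i) can be arranged to fail with total probability below $0.1$. The mean number of zeros in (ii) is at most $21/\pi$, so (ii) fails with probability below $0.84$. Condition (iii) holds w.h.p. by Lemma S4(b). Pass to a subsequence along which $q\theta_q$ converges modulo $2\pi$, and absorb the limit into the argument of $\bar\xi$.

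If $\Delta(\theta_q)$ were unbounded, (i) would give $\Delta(\theta_q+x/q)\to\infty$ outside a discrete set, along a subsequence. Then $\bar\xi$ would be integer valued. So $\Delta(\theta_q)$ is bounded. By (i) and Eq.~\eqref{S:eq:rec}, along a subsequence each $\varphi_{k,q}(x)/\varphi_{1,q}(0)$ converges to an entire function $\varphi_k$. These satisfy $\varphi_1(0)=1$ and
\begin{equation}
\varphi_k=U_{k-1}(\bar\Delta/2)\,\varphi_1,\qquad\bar\Delta:=\varphi_2/\varphi_1,\label{S:eq:cheb}
\end{equation}
where $U_{k-1}$ is the Chebyshev polynomial of the second kind. A pole of $\bar\Delta$ would give a pole of $\varphi_k$ for large $k$, so $\bar\Delta$ is entire.

By (iii), $\cos\pi\bar\xi=\clip(\bar\Delta/2)$. Since $\bar\xi$ is periodic and not integer valued, $\bar\Delta(x+2\pi)=\bar\Delta(x)$ on a set of positive measure, and hence everywhere. Suppose that $\bar\Delta$ is not a trigonometric polynomial of degree at most one. Then $\bar\Delta^2-1$ has at least eight zeros per period: by counting degrees if $\bar\Delta$ is a trigonometric polynomial, and by Picard's theorem otherwise. Since $\varphi_3=(\bar\Delta^2-1)\varphi_1$, this contradicts (ii) and Hurwitz's theorem. Equation~\eqref{S:eq:form} follows.

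Next we show that $\bar\xi$ is continuous. The proof of Lemma S4(a) applies at almost every real $x$, since it needs only $\varphi_1(x)\ne0$ and nonvanishing determinants. The count $N_{(0,kq)}$ changes only at zeros of $\varphi_{k,q}$. By Hurwitz's theorem, $k|\bar\xi(x)-\bar\xi(x')|$ is therefore at most $O(1)$ plus the number of zeros of $\varphi_k$ in $[x,x']$. Use Eq.~\eqref{S:eq:cheb} and let $k\to\infty$ through indices with $\varphi_k\not\equiv0$. This bounds $\pi|\bar\xi(x)-\bar\xi(x')|$ by the variation of $\arccos\clip(\bar\Delta/2)$ on $[x,x']$.

Finally, $\cos\pi\bar\xi$ is monotone on two complementary arcs. By continuity, $\bar\xi$ stays between two adjacent integers on each arc. Unless it is constant, it has distinct values at the two common endpoints, so the two pairs of integers coincide.\epf

\subsection{Proof of Theorem S2 at criticality}

For the filling $\nu'$, the limiting function has mean zero. By Lemma S6 it vanishes identically, and Proposition S1 gives $qc'_{bq}\to0$ for $b\ge5$. By Lemma S5, $qc_{bq}$ then tends to the $b$-th Fourier coefficient of $\bar\xi$. By Proposition S1, it also tends to the $b$-th Fourier coefficient of
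\begin{equation}
\tilde\xi(x)=\int_0^{2\pi}\frac{dx'}{2\pi}\,\#\{n\in\Z:|x+2\pi n|<\pi\bar\xi(x')\}.
\end{equation}
These two functions are the marginals of the effective Fermi sea. Both are real and have mean $s$, so $\Phi=\bar\xi-\tilde\xi$ is a trigonometric polynomial with mean zero.

If $s$ is an integer, Lemma S6 makes $\bar\xi$ constant, and $qc_{bq}\to0=g_b^{(2)}(s)$. Otherwise there are three cases.
\begin{enumerate}
\item[(1)] If $\bar\xi$ is integer valued, it is a nonconstant step function, while $\tilde\xi$ is constant.
\item[(2)] If $\Lambda=0$, then $\bar\xi$ is constant, while $\tilde\xi$ is a nonconstant step function.
\item[(3)] If $\Lambda>0$, direct integration gives $\tilde\xi\in[m,m+1]$ and $\cos\pi\tilde\xi(x)=\clip[(e-\cos x)/\Lambda]$.
\end{enumerate}
The first two cases are impossible because $\Phi$ is continuous.

In the third case, choose an arc on which both functions are analytic. There, each derivative is either zero or of the form $\pm\ell'/(\pi\sqrt{1-\ell^2})$, with $\ell$ a trigonometric polynomial of degree one. Such expressions stay bounded when continued to $\im x\to\infty$. A nonconstant real trigonometric polynomial does not. Hence $\Phi'$ is constant, and so $\Phi\equiv0$.

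On an arc where $\bar\xi$ is not an integer, we now have $e-\Lambda\cos(x-\phi)=(e-\cos x)/\Lambda$. This forces $\Lambda=1$ and $\phi=0$. For $0<s<1$, therefore,
\begin{equation}
\bar\xi(x)=\frac1\pi\arccos\clip(e-\cos x)=\int_0^{2\pi}\frac{dk}{2\pi}\,\mathbf 1[\cos x+\cos k>e].\label{S:eq:sea}
\end{equation}
The mean of $\bar\xi$ fixes $e=e(s)$, and its Fourier coefficients are $g_b^{(2)}(s)$. For $1<s<2$, Eq.~\eqref{S:eq:sea} describes $2-\bar\xi$, which gives $-g_b^{(2)}(2-s)=g_b^{(2)}(s)$. Since $g_b^{(2)}$ is continuous, Theorem S2 follows.\epf

\section{Scaling exponent and hyperuniformity criterion}\label{S:exp}

\textbf{Theorem S3.} Consider Eq.~\eqref{eq:H} with irrational $\beta$, and read $2/(\mu-1)$ as zero if $\mu=\infty$.

(a) For every $\lambda$ and $\nu$, one has $\alpha+1\ge2/(\mu-1)$. The charge is hyperuniform if $q_{n+1}/q_n^2\to0$, and $Z(K)=O(K^2)$ if the partial quotients are bounded.

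(b) Let $\lambda\ge2t$. If $\normZ{q_n\nu}\not\to0$ along a subsequence satisfying Eq.~\eqref{eq:seq}, then $\alpha+1=2/(\mu-1)$. If the partial quotients are unbounded, this is the case for almost every $\nu$.

(c) Let $\lambda\ge2t$. For almost every $\nu$, the charge is hyperuniform if and only if $q_{n+1}/q_n^2\to0$.

\pf We use the spacing argument of Ref.~\cite{JS} in continued-fraction form. Recall that $1/(2q_{n+1})<\normZ{q_n\beta}<1/q_{n+1}$. For small $K$, let $n$ be the first index with $\normZ{q_n\beta}<2K$. By the best-approximation property, every positive integer $d$ with $\normZ{d\beta}<2K$ is at least $q_n$. This applies to the resonant indices and to their differences, so the $j$-th positive resonant index is at least $jq_n$. Theorem S1 gives
\begin{equation}
Z(K)\le\frac{2\cdot11^2}{q_n^2}\sum_{j\ge1}\frac1{j^2}<\frac{400}{q_n^2},\qquad K>\frac1{4q_{n+1}}.
\end{equation}
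This proves (a).

Now take a subsequence with $q_{n+1}/q_n\to\infty$ and $\normZ{q_n\nu}\not\to0$. Refine it so that $q_n\nu$ converges modulo two to a noninteger $s$. There is a $b\ge5$ for which the relevant $g_b(s)$ is nonzero. For $g^{(1)}$, one of $b=5,6$ works. For $g^{(2)}$, the function in Eq.~\eqref{S:eq:sea} is not analytic and hence has infinitely many nonzero harmonics. Theorem S2 gives a constant $c>0$ such that, for large $n$ in the subsequence,
\begin{equation}
Z(K_n)\ge|c_{bq_n}|^2\ge\frac c{q_n^2},\qquad K_n=2b\normZ{q_n\beta}<\frac{2b}{q_{n+1}}.\label{S:eq:low}
\end{equation}
Under Eq.~\eqref{eq:seq}, this yields $\alpha+1\le2/(\mu-1)$.

A subsequence satisfying Eq.~\eqref{eq:seq} exists whenever the partial quotients are unbounded. For $\mu>2$ the second limit implies the first, and for $\mu=2$ the second holds along the full sequence. Along any fixed subsequence, $q_n\nu$ is equidistributed modulo one for almost every $\nu$~\cite{Weyl}. This proves (b).

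If $q_{n+1}/q_n^2\not\to0$, choose a subsequence on which this ratio is bounded below. There $q_{n+1}/q_n\to\infty$, and Eq.~\eqref{S:eq:low} shows that $Z(K_n)/K_n$ is bounded below for almost every $\nu$. Together with (a), this proves (c).\epf

For the frequencies of Ref.~\cite{JS} with partial quotients $\lceil q_n^{\mu-2}\rceil$ and $\mu>2$, the full sequence of convergents satisfies Eq.~\eqref{eq:seq}. Consecutive denominators are coprime, so $\normZ{q_n\nu}\not\to0$ for every rational $\nu\in(0,1)$. Theorem S3(b) therefore covers all these fillings.

\end{document}
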